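\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dX}{{\partial X}}
\newcommand{\dO}{{\partial\Omega}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{sett}[thm]{Abstract Setting}
\newtheorem{masu}[thm]{Assumptions}
\newtheorem{nota}[thm]{Notation}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[The Binz--Engel theorem on Wentzell boundary conditions]
{A short proof of the Binz--Engel theorem on Wentzell boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

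\begin{abstract}
Binz and Engel proved that an operator with abstract generalized Wentzell boundary conditions generates an analytic semigroup precisely when the corresponding Dirichlet realization is sectorial and the Dirichlet-to-Neumann operator generates an analytic semigroup, with the same angle. We give a short proof of their theorem, with all its equivalences and under the original assumptions. After a lower order perturbation, every boundary condition in the theorem is a linear relation between the trace of a vector and the trace of its image. One explicit lifting of these two traces treats all such relations at once. The only result needed from semigroup theory is the resolvent characterization of analytic semigroups.
\end{abstract}
\maketitle

\section{Introduction}

Semigroups generated by elliptic operators with Wentzell boundary conditions on spaces of continuous functions were studied in \cite{FGGR02}, \cite{Eng03} and many other papers. Engel and Fragnelli \cite{EF05} gave an abstract sufficient condition for their analyticity. Binz and Engel \cite[Thm.~3.1]{BE19} showed that it is also necessary and stated several equivalent forms of it. For applications and further work see \cite{BE20}, \cite{Bin20}, \cite{Bin21}. The purpose of this note is to simplify the proof of their theorem. We first describe the idea for the Laplacian.

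\smallskip
Let $\Omega\subset\R^n$ be bounded and smooth, let $\beta<0$ and $\gamma\in\mathrm C(\dO)$, and consider on $\mathrm C(\overline\Omega)$ the boundary condition
\begin{equation}\label{eq:ex}
\Delta f|_\dO=\beta\,\partial_nf+\gamma f|_\dO .
\end{equation}
Write $L_0x$ for the harmonic extension of $x\in\mathrm C(\dO)$, and let $Nx:=\beta\,\partial_nL_0x+\gamma x$ be the Dirichlet-to-Neumann operator. Up to a term of lower order, \eqref{eq:ex} is the last of the three conditions
\[
f|_\dO=0,\qquad \Delta f|_\dO=0,\qquad \Delta f|_\dO=N(f|_\dO).
\]
Each of them confines the pair $(f|_\dO,\Delta f|_\dO)$ to a linear subspace. Moreover, every pair $(x,y)$ is attained, namely by $L_0x+u$, where $\mu>0$ and
\[
\Delta u-\mu u=L_0y,\qquad u|_\dO=0 .
\]
The maximum principle gives $\|u\|_\infty\le\|y\|_\infty/\mu$. Hence we can solve $\lambda f-\Delta f=g$ in the same way for all three conditions. We first solve the equation on the boundary and lift the resulting pair with $\mu=|\lambda|$. The remaining error vanishes on $\dO$, and the Dirichlet Laplacian on $\mathrm C_0(\Omega)$ removes it. The same lifting gives the converse and the density of the domains.

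\smallskip
We compare this with the proof in \cite{BE19}, the only proof of the full equivalence that we have seen. It has three separate parts. Sufficiency is quoted from \cite[Thm.~3.1]{EF05}. The equivalent forms are obtained from \cite[Lem.~3.3]{EF05} and \cite[Lem.~1.2]{Gre87}. For necessity, the operator is transformed into an operator matrix with non-diagonal domain, this matrix is perturbed to triangular form, its resolvent is computed, and the uniqueness theorem for the Laplace transform is applied. Below, the three parts become three special cases of one elementary statement, Step~\ref{st:red}. We need no operator matrices, no Laplace transform and no result of \cite{BE19}, \cite{EF05} or \cite{Gre87}.

\smallskip
Several ingredients are borrowed. The perturbation in Step~\ref{st:pert} is that of \cite{BE19}, written on the original space, and it is handled by the usual Neumann series, cf.\ \cite[Lem.~III.2.6]{EN00}. Step~\ref{st:red} is a resolvent version of the passage to invariant subspaces and quotients, cf.\ \cite[Sects.~II.2 and IV.2]{EN00}. This triangular structure also underlies \cite{BE19} and \cite{CENN03}. Describing boundary conditions by linear relations is standard for boundary triples \cite{GG91}, and liftings depending on the spectral parameter are familiar from parameter-elliptic problems \cite{AV64}. Our contribution is to combine these devices so that one argument covers all the operators in the theorem.

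\smallskip
Section~\ref{sec:AS} fixes the setting and the terminology. Section~\ref{sec:MR} contains the theorem, its proof and a corollary on compactness. In Section~\ref{sec:C} we record what else the proof shows.

\section{The Abstract Setting}\label{sec:AS}

We work in the framework of \cite[Sect.~2]{BE19}. All spaces are complex and all operators are linear.

\begin{sett}
We are given
\begin{enumerate}[(i)]
\item Banach spaces $X$ and $\dX$;
\item an operator $A_m$ on $X$ with dense domain $\dom(A_m)$;
\item a trace operator $L\in\sL(X,\dX)$, whose kernel we denote by $X_0$;
\item an operator $B:\dom(B)\subseteq X\to\dX$.
\end{enumerate}
\end{sett}

The realization of $A_m$ with \emph{generalized Wentzell boundary conditions} is
\[
A^B\subseteq A_m,\qquad
\dom(A^B):=\{f\in\dom(A_m)\cap\dom(B):LA_mf=Bf\},
\]
and $A_0$ is the restriction of $A_m$ to $\dom(A_m)\cap X_0$.

\begin{masu}\label{masu}\leavevmode
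\begin{enumerate}[(i)]
\item $A_0$ is a \emph{weak Hille--Yosida operator}: all sufficiently large real $\mu$ belong to $\rho(A_0)$, and $\|\mu R(\mu,A_0)\|$ stays bounded as $\mu\to\infty$.
\item $\dom(A_0)\subseteq\dom(B)$, and for each $\eps>0$ there is $M_\eps$ such that
\[
\|Bf\|\le\eps\|A_0f\|+M_\eps\|f\|\qquad\text{for all }f\in\dom(A_0).
\]
\item $L$ maps $\ker(A_m)$ bijectively onto $\dX$, and the inverse $L_0:\dX\to X$ is bounded.
\end{enumerate}
\end{masu}

Thus $LL_0=\Id$ and $A_mL_0=0$. The bounded projection $\Id-L_0L$ maps $X$ onto $X_0$ and $\dom(A_m)$ onto $\dom(A_0)$. In particular, $\dom(A_0)$ is dense in $X_0$.

\begin{nota}
The \emph{Dirichlet-to-Neumann operator} is $N:=BL_0$, defined on those $x\in\dX$ for which $L_0x\in\dom(B)$. On $\dom(A_m)$ we put
\[
P:=L_0B(\Id-L_0L),\qquad G_m:=A_m-P .
\]
Note that $G_mL_0=0$. For $D\in\{A,G\}$ and $f\in\dom(A_m)$ let
\[
\Gamma f:=(Lf,\,LD_mf)\in\dX\times\dX .
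\]
A \emph{relation} on a Banach space $Y$ is a linear subspace $\Theta\subseteq Y\times Y$, and $\dom(\Theta)$ is the set of its first components. Operators are identified with their graphs. A relation $\Theta$ on $\dX$ defines the restriction
\[
D_\Theta\subseteq D_m,\qquad \dom(D_\Theta):=\{f\in\dom(A_m):\Gamma f\in\Theta\}.
\]
The following choices of $\Theta$ occur in the theorem or in its proof.
\[
\begin{array}{c|c|l}
\Theta&D_\Theta&\text{boundary condition}\\ \hline
\{0\}\times\dX&D_0&Lf=0\\
\dX\times\{0\}&D_1&LD_mf=0\\
\{(0,0)\}&D_{00}&Lf=LD_mf=0\\
N&D_N&Lf\in\dom(N),\ LD_mf=NLf
\end{array}
\]
We regard $D_{00}$ as an operator on $X_0$. Every $D_\Theta$ extends it.
\end{nota}

\begin{defn}
For $0\le\varphi<\pi$ and $r>0$ let $\Sigma_{\varphi,r}:=\{\lambda\in\C:|\lambda|\ge r,\ |\arg\lambda|\le\varphi\}$. A relation $\Theta$ on $Y$ is \emph{$\varphi$-sectorial} if there are $r,M>0$ such that for all $\lambda\in\Sigma_{\varphi,r}$ and $z\in Y$ there is exactly one $x\in Y$ with
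\[
(x,\lambda x-z)\in\Theta,
\]
and this $x$ satisfies $|\lambda|\,\|x\|\le M\|z\|$. It is \emph{sectorial of angle} $\alpha\in(0,\frac\pi2]$ if it is $\varphi$-sectorial for all $\varphi<\frac\pi2+\alpha$.
\end{defn}

For an operator $T$, $\varphi$-sectoriality is the familiar condition that $\Sigma_{\varphi,r}\subseteq\rho(T)$ and $\|\lambda R(\lambda,T)\|\le M$ there. Assumption~(i) says that $A_0$ is $0$-sectorial. As in \cite{BE19}, sectorial operators need not be densely defined, and analytic semigroups need not be bounded. We use the classical generation theorem in the following form.
\begin{equation}\tag{G}\label{G}
\begin{gathered}
\text{\emph{An operator generates an analytic semigroup of angle $\alpha$}}\\
\text{\emph{if and only if it is densely defined and sectorial of angle $\alpha$.}}
\end{gathered}
\end{equation}
This is the characterization of bounded analytic semigroups in \cite[Sect.~II.4.a]{EN00}, applied for each angle smaller than $\alpha$ to a suitable translate of the operator.

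\section{The Main Result}\label{sec:MR}

\begin{thm}[{Binz--Engel \cite[Thm.~3.1]{BE19}}]\label{main}
Suppose that Assumptions~\ref{masu} hold. For $D\in\{A,G\}$ and $\alpha\in(0,\frac\pi2]$ the following are equivalent, where ``generator'' means generator of an analytic semigroup of angle $\alpha$.
\begin{enumerate}[(a)]
\item $A^B$ is a generator on $X$.
\item $D_0$ is sectorial of angle $\alpha$ on $X$, and $N$ is a generator on $\dX$.
\item $D_1$ is a generator on $X$, and $N$ is a generator on $\dX$.
\item $D_{00}$ is a generator on $X_0$, and $N$ is a generator on $\dX$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\varphi\in[0,\pi)$ be arbitrary.

\begin{step}\label{st:pert}
We have $\dom(A^B)=\dom(G_N)$. For every subspace $E\subseteq\dom(A_m)$, the operator $A_m|_E$ on $X$ is $\varphi$-sectorial if and only if $G_m|_E$ is.
\end{step}

\begin{proof}
Let $f\in\dom(A_m)$ and $f_0:=f-L_0Lf\in\dom(A_0)\subseteq\dom(B)$. Then $f\in\dom(B)$ if and only if $Lf\in\dom(N)$. In that case
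\[
LA_mf-Bf=LA_mf-Bf_0-NLf=LG_mf-NLf,
\]
which proves the first claim.

Since $Pf=L_0Bf_0$ and $A_0f_0=A_mf$, Assumption~(ii) gives for each $\eps>0$ a constant $c_\eps$ with $\|Pf\|\le\eps\|A_mf\|+c_\eps\|f\|$. The same holds with $G_m$ in place of $A_m$, because $\|A_mf\|\le\|G_mf\|+\|Pf\|$. So if one of the two restrictions, say $T$, is $\varphi$-sectorial with constant $M$, then
\[
\|PR(\lambda,T)\|\le\eps(M+1)+c_\eps M/|\lambda|\le\tfrac12
\]
on $\Sigma_{\varphi,r}$, for small $\eps$ and large $r$. Hence $\lambda-T\pm P=(\Id\pm PR(\lambda,T))(\lambda-T)$ has an inverse of norm at most $2M/|\lambda|$.
\end{proof}

In particular, $G_0$ is $0$-sectorial along with $A_0$. In the next three steps $D$ is either $A$ or $G$, and $\Theta$ is any relation on $\dX$.

\begin{step}\label{st:lift}
There are $\mu_0,c>0$ such that for $\mu\ge\mu_0$ the operator $K_\mu:=-R(\mu,D_0)L_0$ satisfies
\begin{equation}\label{eq:lift}
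\Gamma(L_0x+K_\mu y)=(x,y)\quad\text{for all }x,y\in\dX,
\qquad
\mu\|K_\mu\|+\|D_mK_\mu\|\le c .
\end{equation}
\end{step}

\begin{proof}
We have $LK_\mu=0$, $D_mK_\mu=L_0+\mu K_\mu$ and $D_mL_0=0$, and $D_0$ is $0$-sectorial.
\end{proof}

\begin{step}\label{st:dense}
The closure of $\dom(D_\Theta)$ in $X$ is $L^{-1}\bigl(\overline{\dom(\Theta)}\bigr)$.
\end{step}

\begin{proof}
One inclusion holds because $L$ is continuous. Conversely, let $f\in\dom(A_m)$ and $(Lf,y)\in\Theta$. By \eqref{eq:lift}, $f+K_\mu(y-LD_mf)$ belongs to $\dom(D_\Theta)$ and tends to $f$ as $\mu\to\infty$. Hence the closure contains $\dom(A_0)$ and $L_0\dom(\Theta)$, and therefore also $X_0+L_0\overline{\dom(\Theta)}=L^{-1}\bigl(\overline{\dom(\Theta)}\bigr)$.
\end{proof}

\begin{step}\label{st:red}
$D_\Theta$ is $\varphi$-sectorial on $X$ if and only if $D_{00}$ is $\varphi$-sectorial on $X_0$ and $\Theta$ is $\varphi$-sectorial on $\dX$.
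\end{step}

\begin{proof}
Applying $L$ to the resolvent equation shows that
\begin{equation}\label{eq:trace}
(\lambda-D_m)f=g\quad\Longrightarrow\quad\Gamma f=(Lf,\lambda Lf-Lg).
\end{equation}
In particular, if $f$ and $g$ both lie in $X_0$, then $f\in\dom(D_{00})$.

\smallskip
\emph{Sufficiency.} Choose $r\ge\mu_0$ that works for both $D_{00}$ and $\Theta$, and let $\lambda\in\Sigma_{\varphi,r}$ and $g\in X$. We write $\lesssim$ for inequalities up to a constant independent of $\lambda$ and $g$. There is $(x,y)\in\Theta$ with $\lambda x-y=Lg$ and $|\lambda|\,\|x\|+\|y\|\lesssim\|g\|$. By \eqref{eq:lift},
\[
h:=L_0x+K_{|\lambda|}y\in\dom(D_\Theta),\qquad |\lambda|\,\|h\|+\|D_mh\|\lesssim\|g\| .
\]
The error $g_0:=g-(\lambda-D_m)h$ satisfies $\|g_0\|\lesssim\|g\|$ and $Lg_0=Lg-\lambda x+y=0$. Hence
\begin{equation}\label{eq:sol}
f:=h+R(\lambda,D_{00})g_0
\end{equation}
solves $(\lambda-D_\Theta)f=g$, and $|\lambda|\,\|f\|\lesssim\|g\|$. For uniqueness, let $(\lambda-D_\Theta)f=0$. Then $(Lf,\lambda Lf)\in\Theta$ by \eqref{eq:trace}, so $Lf=0$. Thus $f\in\ker(\lambda-D_{00})=\{0\}$.

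\smallskip
\emph{Necessity.} Let $R_\lambda:=R(\lambda,D_\Theta)$ exist and satisfy $\|\lambda R_\lambda\|\le M$ on $\Sigma_{\varphi,r}$, where $r\ge\mu_0$. Take $g\in X_0$. For real $\lambda\ge r$, the vector $R(\lambda,D_0)g$ lies in $\dom(D_{00})\subseteq\dom(D_\Theta)$ by \eqref{eq:trace}, so it equals $R_\lambda g$. Thus the holomorphic function $\lambda\mapsto LR_\lambda g$ on $\rho(D_\Theta)$ vanishes on $[r,\infty)$. Since $\Sigma_{\varphi,r}$ is connected, the identity theorem gives
\begin{equation}\label{eq:inv}
R_\lambda X_0\subseteq X_0\qquad\text{for all }\lambda\in\Sigma_{\varphi,r}.
\end{equation}
By \eqref{eq:trace}, $R_\lambda|_{X_0}$ is then the inverse of $\lambda-D_{00}$. So $D_{00}$ is $\varphi$-sectorial.

For $z\in\dX$ put $x:=LR_\lambda L_0z$. Then $(x,\lambda x-z)\in\Theta$ by \eqref{eq:trace}, and $|\lambda|\,\|x\|\le M\|L\|\,\|L_0\|\,\|z\|$. For uniqueness, let $(x,\lambda x)\in\Theta$. By \eqref{eq:lift} there is $h\in\dom(D_\Theta)$ with $\Gamma h=(x,\lambda x)$. Then $(\lambda-D_\Theta)h\in X_0$, so $h\in X_0$ by \eqref{eq:inv}, and $x=Lh=0$.
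\end{proof}

It remains to insert the relations from the table. Both $\{0\}\times\dX$ and $\dX\times\{0\}$ are $\varphi$-sectorial, the solutions being $x=0$ and $x=z/\lambda$. By Step~\ref{st:red}, and by Step~\ref{st:pert} with $E=\dom(A_0)$, the six operators
\[
A_1,\quad A_{00},\quad A_0,\quad G_0,\quad G_{00},\quad G_1
\]
are therefore either all $\varphi$-sectorial or none of them is. By the same two steps, $A^B$ is $\varphi$-sectorial if and only if $G_N$ is, that is, if and only if $G_{00}$ and $N$ are. By Step~\ref{st:dense}, $D_1$ and $D_{00}$ are always densely defined in $X$ and $X_0$, respectively, while $\dom(A^B)=\dom(G_N)$ is dense if and only if $\dom(N)$ is. Letting $\varphi$ range over $[0,\frac\pi2+\alpha)$ and applying \eqref{G}, we obtain the equivalence of (a)--(d).
\end{proof}

The compactness criterion of \cite[Cor.~3.2]{BE19} for these semigroups can be read off from the proof.

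\begin{cor}
If (a)--(d) hold, then the resolvent of $A^B$ is compact if and only if the resolvents of $D_0$ and $N$ are.
\end{cor}

\begin{proof}
The resolvents compared in Step~\ref{st:pert} differ by an invertible factor, so we may replace $A^B$ by $G_N$ and take $D=G$. For large real $\lambda=\mu$ we have $g_0=g-L_0Lg$ in \eqref{eq:sol}. Hence Step~\ref{st:red} gives
\[
R(\mu,G_N)=R(\mu,G_0)+(L_0+\mu K_\mu)R(\mu,N)L,\qquad R(\mu,N)=LR(\mu,G_N)L_0,
\]
and both implications follow.
\end{proof}

\section{Conclusion}\label{sec:C}

Apart from one Neumann series, Theorem~\ref{main} rests on the lifting \eqref{eq:lift} and the equivalence
\[
D_\Theta\text{ is $\varphi$-sectorial}
\quad\iff\quad
D_{00}\text{ and }\Theta\text{ are $\varphi$-sectorial}.
\]
This holds for each single angle $\varphi\in[0,\pi)$ and for every linear relation $\Theta$, not only for the three relations that the theorem requires. The proof also separates the roles of the hypotheses. The relative bound on $B$ is used only in Step~\ref{st:pert}, and the density of $\dom(A_m)$ only in Step~\ref{st:dense}. The weak Hille--Yosida condition supplies the lifting and the invariance \eqref{eq:inv}.

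\end{document}
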